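\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ck}{\mathfrak C}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\QAut}{QAut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\title{A short proof of the graph-theoretical characterisation\\ of subgroups of Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodart, D'Angeli, Perego and Rodaro, and independently Jaspars, showed that the finitely generated subgroups of Thompson's group $V$ are exactly the groups with a faithful context-free action. We give a short proof which quotes only two textbook facts about context-free languages.

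The main step matches the end-cones at a single distance from the basepoint with copies lying closer to it. This arranges the vertices in a forest on which the group acts by quasi-automorphisms. It replaces the vertex addresses, shift spaces and topological full groups of the earlier proofs. Both of those proofs also quote the finiteness of end-cone types, which we prove in under a page.
\end{abstract}

A recurring question in combinatorial group theory is how much of a group can be read from the complexity of its Word Problem. This language is regular exactly for finite groups \cite{Anisimov}, and context-free exactly for virtually free groups \cite{MS83,Dunwoody}. For the co-context-free groups of Holt, Rees, R\"over and Thomas \cite{HRRT}, the expected answer is an embedding theorem. Thompson's group $V$ is co-context-free \cite{LS}. Lehnert \cite{Lehnert} proposed a group of quasi-automorphisms of the binary tree as a universal example, and Bleak, Matucci and Neunh\"offer \cite{BMN} embedded that group in $V$. This led to the following formulation.

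\textbf{Conjecture.} The finitely generated subgroups of $V$ are the only co-context-free groups.

D'Angeli, Matucci, Perego and Rodaro \cite{CFTR} introduced a class \textbf{CF-TR} of co-context-free groups, defined in terms of Schreier graphs. This note gives a simpler proof of the next result, due to Bodart, D'Angeli, Perego and Rodaro \cite[Theorem A]{BDPR} and independently to Jaspars \cite[Theorem 3]{Jaspars}.

\begin{introthm}\label{thm:main}
For a finitely generated group $G$, these two conditions are equivalent:
\begin{itemize}[leftmargin=6mm]
\item $G$ is isomorphic to a subgroup of $V$;
\item $G$ has a faithful context-free action, that is, $G$ belongs to \textbf{CF-TR}.
\end{itemize}
\end{introthm}

The harder half is the construction of the embedding, and the two existing proofs approach it in the same way. They quote the theorem that a context-free graph has finitely many end-cone types \cite{MS85,CSW}. They give each vertex an address recording the whole chain of end-cones containing it (\cite[\S7]{CFTR}, \cite[\S4]{Jaspars}). Using these addresses, they represent $G$ in the topological full group of a shift space. Finally they embed that group in $V$, by a theorem of Matui \cite{Matui} in \cite{BDPR} and by a direct construction in \cite{Jaspars}.

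We replace the addresses and the shift space by the following statement.

\begin{introthm}\label{thm:forest}
If $G$ has a context-free action on $X$, then $X$ is the vertex set of an ordered forest on which $G$ acts by quasi-automorphisms.
\end{introthm}

Its proof takes one paragraph once we know that every distant end-cone is a copy of a nearer one. The copying maps commute with each element of $G$ outside a finite set, so we use them as the edges of the forest. Quasi-automorphisms of any ordered forest can then be written down directly as elements of $V$. The other half of Theorem \ref{thm:main} is proved without end-cones, and without using that $V$ is finitely generated.

\textbf{Relation to earlier work.} The forest of Theorem \ref{thm:forest} is the new ingredient. The other steps shorten known arguments.
\begin{itemize}[leftmargin=6mm]
\item Section \ref{sec:easy} uses the usual pushdown automaton (compare \cite[\S2.1]{BDPR}) and a form of the test point argument of Lehnert and Schweitzer \cite{LS}.
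\item Proposition \ref{prop:types} is due to Ceccherini-Silberstein and Woess \cite[\S4]{CSW}, following Muller and Schupp. So is the idea of closing a path with two geodesics and cutting it along a variable of the grammar. Our version reduces the proposition to counting subfamilies of a finite family of languages.
\item Proposition \ref{prop:QAut} was proved for the binary tree in \cite{BMN}. It was proved for trees of paths in a finite graph in \cite[\S3]{Jaspars}, with essentially the binary code used here. We observe that the forest need not have any regularity. For graphs of linear growth, quasi-automorphisms also appear in \cite[\S6.1]{BDPR}.
\end{itemize}

\section{Background}

All actions are on the right, and on non-empty sets.

\subsection{Thompson's group $V$}

Let $\Ck=\{0,1\}^\infty$. The \emph{cylinder} $[p]$ is the set of sequences with prefix $p$. A \emph{table} is a finite list of \emph{rules} $p_j\to q_j$ between binary words, such that the cylinders $[p_j]$ partition $\Ck$. It defines a map $\Ck\to\Ck$ by $p_j\eta\mapsto q_j\eta$. This map is bijective exactly when the $[q_j]$ also partition $\Ck$, and $V$ is the group of all such bijections.

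For every $d\ge0$ there is a partition into $d+1$ cylinders,
\begin{equation}\label{eq:comb}
\Ck=[0]\sqcup[10]\sqcup\dots\sqcup[1^{d-1}0]\sqcup[1^d].
\end{equation}

\subsection{Context-free actions}

Let $\Ac$ be a finite non-empty alphabet with an involution $a\mapsto a^{-1}$. Suppose its letters represent generators of $G$, compatibly with inverses. The \emph{Schreier graph} of an action on $X$ has an edge labelled $a$ from $x$ to $xa$, for all $x\in X$ and $a\in\Ac$. We regard subsets of $X$ as induced subgraphs, and isomorphisms always preserve labels. For $x\in C\subseteq X$, put
\[ L(C,x)=\{w\in\Ac^* \mid w\text{ labels a closed path at $x$ contained in }C\}. \]

\begin{defi}
The action is \emph{context-free} if it has finitely many orbits and each orbit contains a point $o$ such that $L(X,o)$ is a context-free language. The class \textbf{CF-TR} consists of the finitely generated groups with a faithful context-free action.
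\end{defi}

One may instead ask that $L(X,o)$ be context-free for every $o$. Our proof covers both versions, for any choice of $\Ac$. A group acting faithfully is the transition group of its Schreier graph, so this is the class defined in \cite{CFTR,BDPR}.

We quote two facts from language theory \cite[Chapters 4 and 5]{HU}.
\begin{enumerate}[leftmargin=11mm,label=(F\arabic*)]
\item The language accepted by a non-deterministic pushdown automaton is context-free. As usual, a move may replace a word of bounded length at the top of the stack.
\item (Chomsky normal form.) If a context-free language contains a non-empty word, then its non-empty words are generated by a grammar with rules $Y\to Y'Y''$ and $Y\to a$, in which every variable $Y$ generates a non-empty language $L_Y$.
\end{enumerate}

\subsection{End-cones}

Suppose that $X$ has finitely many orbits, and fix a basepoint in each. Let $\norm x$ be the distance from $x$ to the basepoint of its orbit, and let $B_n$ be the finite set $\{x:\norm x\le n\}$. For $n\ge1$, an \emph{end-cone of level $n$} is a connected component $C$ of $X\setminus B_{n-1}$. Its \emph{frontier} is $C\cap B_n$.

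\begin{lemma}\label{lem:level}
Frontiers are non-empty, so each level has finitely many end-cones. If $e$ is an isomorphism from an end-cone of level $m$ to an end-cone of level $n$, then $\norm{xe}=\norm x+n-m$ for all $x$ in its domain.
\end{lemma}
\begin{proof}
Let $C$ have level $n$, and let $x\in C$. A geodesic from $x$ to the basepoint reaches the frontier after $\norm x-n$ steps, without leaving $C$. Hence $\norm x-n$ is the distance in $C$ from $x$ to the frontier. The frontier consists of the vertices with fewer than $|\Ac|$ outgoing edges in $C$. Isomorphisms therefore preserve the frontier and the distance to it.
\end{proof}

\subsection{Forests and their quasi-automorphisms}

\begin{defi}
An \emph{ordered forest} is a set $X$ with a finite non-empty set of \emph{roots} and, for each $x\in X$, a finite ordered list $\ch(x)$ of \emph{children}. We require that roots occur in no list, and that every other vertex occurs exactly once in these lists and descends from a root. The \emph{height} $\hgt(x)$ is the number of generations between $x$ and its root.

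A permutation $g$ of $X$ is a \emph{quasi-automorphism} if $\ch(xg)=\ch(x)g$, as ordered lists, for all but finitely many $x$. These permutations form a group $\QAut(X)$.
\end{defi}

Note that there are only finitely many vertices of each height.

\section{Thompson's $V$ and the class CF-TR}

\subsection{Finitely generated subgroups of $V$ are CF-TR}\label{sec:easy}

Let $G\le V$ be generated by $\Ac$. Fix a table for each $a\in\Ac$, and let $P$ be the finite set of all left-hand sides of rules in these tables.

For finite binary words, write $z\xrightarrow{a}z'$ if $z=pr$ and $z'=qr$ for some rule $p\to q$ of $a$. A \emph{run} along $w=a_1\dots a_n$ is a sequence
\[ z_0\xrightarrow{a_1}z_1\xrightarrow{a_2}\cdots\xrightarrow{a_n}z_n. \]
In that case $(z_0\eta)w=z_n\eta$ for all $\eta\in\Ck$. If $k$ bounds the lengths of the words in $P$, then every word $z_0$ of length at least $kn$ starts a run along $w$.

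\begin{lemma}\label{lem:pda}
If $\xi\in\Ck$ ends in $0^\infty$, then $\{w\in\Ac^*:\xi w=\xi\}$ is context-free.
\end{lemma}
\begin{proof}
Write $\xi=u0^\infty$, where $u$ is empty or ends in $1$. A word $w$ fixes $\xi$ if and only if there is a run along $w$ from $u0^i$ to $u0^j$ for some $i,j\ge0$. Indeed, for large $i$ there is a run from $u0^i$ to some word $z$. Then $\xi w=z0^\infty$, which equals $\xi$ exactly when $z\in u0^*$.

A pushdown automaton checks this condition as follows, with the top of the stack on the left. It guesses $i$ and loads $u0^i$. On reading a letter $a$, it applies a rule of $a$ to the top of the stack. At the end it pops $u$, and accepts if only zeros remain. Now apply (F1).
\end{proof}

\begin{prop}\label{prop:easy}
The action of $G$ on the union $X$ of the orbits of the points $p10^\infty$, with $p\in P$, is faithful and context-free.
\end{prop}
\begin{proof}
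There are finitely many orbits, and all points of $X$ end in $0^\infty$. So the action is context-free by Lemma \ref{lem:pda}.

Let $w$ represent $g\ne1$. A long prefix of a point moved by $g$ starts a run $z_0,\dots,z_n$ along $w$ with $z_0\ne z_n$. Among all runs along $w$ with $z_0\ne z_n$, choose one with $z_0$ shortest. If every step left a non-empty suffix $r$ untouched, then all the $z_i$ would end in the same letter. Deleting that letter would contradict minimality.

Hence some $z_i$ lies in $P$. The point $z_010^\infty$ is in the orbit of $z_i10^\infty$, so it belongs to $X$. Its image under $g$ is $z_n10^\infty\ne z_010^\infty$.
\end{proof}

\subsection{End-cones fall into finitely many types}

In this subsection and the next, we fix a context-free action of $G$ on $X$. In each orbit we choose a basepoint $o$ with $L(X,o)$ context-free.

Call a path from $x$ to $x'$ an \emph{arch} if each of its inner vertices $y$ satisfies $\norm y\ge\max(\norm x,\norm{x'})$. For a language $K\subseteq\Ac^*$, write $xK=\{xz:z\in K\}$.

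\begin{lemma}\label{lem:arch}
There is a finite family $\Kc$ of languages with the following property. For all $x,x'\in X$, the label of any arch from $x$ to $x'$ lies in some $K\in\Kc$ with $xK=\{x'\}$.
\end{lemma}
\begin{proof}
It suffices to treat one orbit, with basepoint $o$. Take a grammar for $L(X,o)$ as in (F2), and choose $k$ such that every $L_Y$ contains a word of length at most $k$. Let $\Kc$ consist of $\{\varepsilon\}$, which handles empty paths, and of the languages
\[ K(s,Y,t)=\{z\in\Ac^*: szt\in L_Y\},\qquad Y\text{ a variable},\quad s,t\in\Ac^*,\quad |s|,|t|\le k. \]

Consider a derivation tree for the label of a closed path at $o$. Suppose that a node with variable $Y$ spans a subpath from $y$ to $y'$. Then
\begin{equation}\label{eq:node}
yL_Y=\{y'\},\qquad\text{and so}\qquad d(y,y')\le k.
\end{equation}
Indeed, substituting any word of $L_Y$ for the label of the subpath gives another word fixing $o$, and the suffix that follows acts injectively on $X$.

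Now let $w\ne\varepsilon$ label an arch from $x$ to $x'$. Let $u$ and $u'$ label geodesics from $o$ to $x$ and from $x'$ to $o$, so that $uwu'\in L(X,o)$. In a derivation tree for this word, take the lowest variable node whose span contains the middle factor $w$. Let $Y$ be its variable. It spans $swt$, where $s$ is a suffix of $u$ and $t$ is a prefix of $u'$.

We claim that $|s|,|t|\le k$. If $|w|=1$, then $s=t=\varepsilon$. Otherwise the node has two children, and neither spans all of $w$. Their spans therefore meet at an inner vertex $y$ of the arch. The first child spans a subpath from $xs^{-1}$ to $y$. Since $u$ is geodesic, \eqref{eq:node} gives
\[ |s|=\norm x-\norm{xs^{-1}}\le\norm y-\norm{xs^{-1}}\le k. \]
The second child gives $|t|\le k$ in the same way.

Thus $w$ lies in $K=K(s,Y,t)\in\Kc$. For $z\in K$, applying \eqref{eq:node} to our node gives $(xs^{-1})szt=x't$, that is, $xz=x'$.
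\end{proof}

\begin{prop}[Ceccherini-Silberstein--Woess]\label{prop:types}
Up to isomorphism, $X$ has finitely many end-cones.
\end{prop}
\begin{proof}
Let $C$ be an end-cone of level $n$, and let $x$ be a vertex of its frontier. Two kinds of paths from $x$ are arches: closed paths inside $C$, and paths stopped at their first vertex outside $C$, which lies in $B_{n-1}$. By Lemma \ref{lem:arch},
\[ L(C,x)=\Biggl(\;\bigcup_{K\in\Kc,\ xK=\{x\}}K\Biggr)\setminus\Biggl(\;\bigcup_{K\in\Kc,\ xK\subseteq B_{n-1}}K\Ac^*\Biggr). \]
Indeed, the second union is exactly the set of labels of paths from $x$ that leave $C$. The first contains the label of every closed path at $x$ inside $C$, and contains only words fixing $x$. So $L(C,x)$ is determined by two subfamilies of $\Kc$, which leaves finitely many possibilities.

This language determines $C$. A word $w$ labels a path from $x$ inside $C$ if and only if $ww^{-1}\in L(C,x)$. Two such words $v,w$ lead to the same vertex if and only if $vw^{-1}\in L(C,x)$. End-cones are connected, so whenever $L(C,x)=L(D,y)$, the map $xw\mapsto yw$ on these words is an isomorphism $C\to D$.
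\end{proof}

\subsection{Context-free actions almost preserve a forest}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
By Proposition \ref{prop:types}, there is $R\ge1$ such that every end-cone is isomorphic to one of level at most $R$. Let $C_1,\dots,C_r$ be the end-cones of level $R+1$, so that
\[ X=B_R\sqcup C_1\sqcup\dots\sqcup C_r. \]
Choose isomorphisms $e_i\colon D_i\to C_i$, where each $D_i$ is an end-cone of level at most $R$. Define the children of $x$ to be the vertices $xe_i$ with $x\in D_i$, listed by increasing $i$. No vertex of $B_R$ is a child. Every other vertex occurs exactly once as a child, and its parent is closer to the basepoints by Lemma \ref{lem:level}. So we have an ordered forest with set of roots $B_R$.

Let $w$ represent $g\in G$, and suppose that $\norm x\ge R+|w|$. The path from $x$ labelled $w$ avoids $B_{R-1}$. For each $i$, it is therefore either disjoint from $D_i$ or contained in $D_i$. In the first case, neither $xe_i$ nor $(xg)e_i$ is defined. In the second, $e_i$ carries it to a path with the same label, so $(xg)e_i=(xe_i)g$. Hence $\ch(xg)=\ch(x)g$ for all $x$ outside a finite set.
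\end{proof}

\begin{exa}
Let a free group act on itself, with basepoint $1$. An end-cone is the set of reduced words with a given non-empty prefix, and its type depends only on the last letter of that prefix. We may take $R=1$, and the $e_i$ are left multiplications. The children of a reduced word $x\ne1$ are the reduced words $ax$ with $a\in\Ac$. So the forest grows on the left while the group acts on the right, and its edges need not be edges of the Schreier graph.
\end{exa}

\subsection{CF-TR groups embed in $V$}

\begin{prop}\label{prop:QAut}
Let $X$ be an ordered forest. There are pairwise disjoint cylinders $[\beta_x]$, for $x\in X$, and a homomorphism $\QAut(X)\to V$, $g\mapsto\hat g$, such that
\[ (\beta_x\eta)\hat g=\beta_{xg}\,\eta\qquad\text{for all }x\in X,\ \eta\in\Ck. \]
In particular, this homomorphism is injective.
\end{prop}
\begin{proof}
Using \eqref{eq:comb}, give the roots $x$ words $\alpha_x$ whose cylinders partition $\Ck$. Recursively, if $\ch(x)=(x_1,\dots,x_d)$, put
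\[ \alpha_{x_i}=\alpha_x1^{i-1}0\qquad\text{and}\qquad\beta_x=\alpha_x1^d. \]
By \eqref{eq:comb}, we have $[\alpha_x]=[\beta_x]\sqcup[\alpha_{x_1}]\sqcup\dots\sqcup[\alpha_{x_d}]$. Induction on $h\ge0$ gives finite partitions
\begin{equation}\label{eq:part}
\Ck=\bigsqcup_{\hgt(x)<h}[\beta_x]\ \sqcup\bigsqcup_{\hgt(x)=h}[\alpha_x].
\end{equation}
In particular, the cylinders $[\beta_x]$ are pairwise disjoint.

A map $\Ck\to\Ck$ \emph{obeys} the rule $p\to q$ if it sends $p\eta$ to $q\eta$ for all $\eta\in\Ck$. It \emph{realises} $g\in\QAut(X)$ if it obeys $\beta_x\to\beta_{xg}$ for all $x$, and obeys $\alpha_x\to\alpha_{xg}$ for all but finitely many $x$. By \eqref{eq:part} with $h$ large, at most one map realises $g$.

To construct such a map, choose $h$ so that $\ch(xg)=\ch(x)g$ whenever $\hgt(x)\ge h$. Let $\hat g$ be defined by the table
\[ \beta_x\to\beta_{xg}\quad(\hgt(x)<h),\qquad\qquad\alpha_x\to\alpha_{xg}\quad(\hgt(x)=h). \]
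Suppose that $\hgt(x)\ge h$ and that $\hat g$ obeys $\alpha_x\to\alpha_{xg}$. If $\ch(x)=(x_1,\dots,x_d)$, then $\ch(xg)=(x_1g,\dots,x_dg)$. Appending $1^d$ or $1^{i-1}0$ to both sides of the rule shows that $\hat g$ obeys $\beta_x\to\beta_{xg}$ and $\alpha_{x_i}\to\alpha_{x_ig}$. By induction on height, $\hat g$ realises $g$.

The identity map realises $1$, and the composite $\hat g_1\hat g_2$ realises $g_1g_2$. By uniqueness, $\hat1=\mathrm{id}$ and $\widehat{g_1g_2}=\hat g_1\hat g_2$. Each $\hat g$ is thus a bijection defined by a table, that is, an element of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finitely generated subgroup of $V$ has a faithful context-free action by Proposition \ref{prop:easy}. Conversely, a faithful context-free action on $X$ embeds $G$ in $\QAut(X)$ by Theorem \ref{thm:forest}, and $\QAut(X)$ embeds in $V$ by Proposition \ref{prop:QAut}.
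\end{proof}

\begin{exa}
For $\mathbb Z$ acting on itself with $R=1$, the forest consists of the point $0$ and the two rays rooted at $1$ and $-1$. Taking $\alpha_0=0$, $\alpha_1=10$ and $\alpha_{-1}=11$, the translation $n\mapsto n+1$ becomes the element of $V$ with table
\[ 0\to101,\qquad 10\to100,\qquad 110\to11,\qquad 111\to0. \]
\end{exa}

\begin{rem}
Theorem \ref{thm:forest} does not assume faithfulness. Every context-free action on $X$ therefore gives a homomorphism $G\to V$ under which $x$ and $\beta_x0^\infty$ have the same stabiliser in $G$. Recall that $V$ is transitive on the sequences ending in $0^\infty$. Together with Lemma \ref{lem:pda}, this recovers \cite[Theorem 1]{Jaspars}: a subgroup of $G$ has context-free membership problem exactly when it is the preimage of the stabiliser of $0^\infty$ under some homomorphism $G\to V$.
\end{rem}

\end{document}
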